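\documentclass{lmcs}
\usepackage{amssymb,amsmath}

\newcommand{\diam}{\diamondsuit}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\power}{\mathcal{P}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\gfp}{\mathrm{gfp}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Off}{\mathrm{Off}}
\newcommand{\LG}{\mathcal{L}}

\begin{document}

\title[From Vectorial to Scalar $\mu$-calculus]{From Vectorial to Scalar $\mu$-calculus:\\ the Cost of the Beki\'c Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modal $\mu$-calculus, Beki\'c principle, equation systems, succinctness}

\begin{abstract}
We study the cost of rewriting a system of nested fixpoint equations as one formula with scalar fixpoints. For the modal $\mu$-calculus we give a polynomial-time translation: if bound variables may be reused, polynomially many distinct subformulas always suffice. We also give a translation whose output has singly exponential length. The Beki\'c principle alone achieves neither. For systems of size $n$ over arbitrary monotone operators, we prove that the optimal depth of a scalar formula is $n^{\Theta(\log n)}$ and that its optimal length is $2^{n^{\Theta(\log n)}}$.
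\end{abstract}

\maketitle

\section{Introduction}

Properties in the modal $\mu$-calculus~\cite{Koz83,AN01} can be written in two ways. In the \emph{scalar} syntax, each fixpoint operator binds one variable. In the \emph{vectorial} syntax one writes equations that are to be solved together, and this is the form in which properties come out of automata constructions. The two are equally expressive thanks to the Beki\'c principle~\cite{Bek84}, which solves one equation at a time and substitutes the result in the others. For example, the first component of the least solution of
\[
X=f(Y,Z),\qquad Y=g(X,Z),\qquad Z=h(X,Y)
\]
is defined by the scalar formula
\[
\mu X.\,f\bigl(\mu Y.g(X,\mu Z.h(X,Y)),\ \mu Z.h(X,\mu Y.g(X,Z))\bigr).
\]

Already here two right-hand sides had to be copied. For a system with $n$ variables in which least and greatest fixpoints alternate, the translation of Bruse, Friedmann and Lange~\cite{BFL15} multiplies the number of subformulas by up to $2^{n-1}$. This bounds the length of the result only by a double exponential. Klin and \L{}e\l{}yk~\cite{KL19} observe that vectorial formulas appear to be the more succinct, and they prove that over sets with atoms, where systems are infinite but symmetric, no translation exists at all. It is natural to ask how good a translation can be in the classical setting.

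In this paper we show that it can be much better than the known ones. First, every modal equation system of size $n$, and so every alternating parity automaton, is equivalent to a scalar formula of depth $O(n^2)$ and length $2^{O(n\log n)}$. To our knowledge this is the first translation of singly exponential length. It rests on an elimination rule that applies to disjunctions and conjunctions and that, unlike the Beki\'c principle, can be used regardless of the order in which fixpoints are nested.

Our main result is that this formula can be compressed. Every modal equation system is equivalent to a scalar formula with \emph{polynomially many distinct subformulas}, which can be computed in polynomial time. The idea is that a fixpoint binder can store one bit, to be read back deeper in the formula. One subformula can then do the work of exponentially many. For this we need to bind the same variable in many places, as the syntax of the $\mu$-calculus permits.

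Finally, we determine what can be done if the right-hand sides are arbitrary monotone operators, as in the Beki\'c principle itself. The optimal depth is then $n^{\Theta(\log n)}$ and the optimal length is $2^{n^{\Theta(\log n)}}$. So the general problem is neither singly nor doubly exponential. In particular, no translation that is valid for all operators can give either of our results on the modal $\mu$-calculus.

Solving equations by repeated substitution is also known as Gauss elimination~\cite{Mad97}. Its counterpart for finite automata is the translation to regular expressions, whose exponential cost was established by Ehrenfeucht and Zeiger~\cite{EZ76}. Berwanger, Gr\"adel and Lenzi~\cite{BGL07} studied the reuse of variables in the $\mu$-calculus, and showed that no fixed number of them is enough.

Quasi-polynomial bounds are familiar from parity games~\cite{Par19,CDFJLP19} and from the evaluation of nested fixpoints on a given finite lattice~\cite{HS21,ANP21}. Our problem is different, since one formula must be correct on all models. Still, the recursion behind our general upper bound follows the pattern of Parys' algorithm~\cite{Par19}, and the halving in our lower bound resembles the lower bound for universal trees~\cite{CDFJLP19}. We also borrow a determinacy argument from~\cite{BKKS13}. The storing of bits has a distant relative in first-order logic, where two distinct elements allow definitions to be eliminated at polynomial cost~\cite{Avi03}.

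The works closest to ours are~\cite{BFL15} and the study of size measures by Kupke, Marti and Venema~\cite{KMV22}. If a formula is measured by its closure, then equation systems translate to formulas with linear overhead~\cite{KMV22}, but the closure may be exponentially smaller than the set of subformulas~\cite{BFL15}. Both papers count subformulas only for \emph{well-named} formulas, where each variable has one binder. Our polynomial bound does not concern that measure, and it gives no new model-checking algorithm. Our bounds on length and depth do not depend on how variables are named.

We proceed as follows. Sect.~\ref{sec:prelim} recalls formulas, equation systems and their games. Sect.~\ref{sec:single} gives the translation of singly exponential length, and Sect.~\ref{sec:poly} compresses it. Arbitrary operators are the subject of Sects.~\ref{sec:upper}--\ref{sec:lower}, which contain the upper and the lower bound. Some open questions are collected in Sect.~\ref{sec:future}.

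\section{$\mu$-calculus and equation systems}\label{sec:prelim}

It will be convenient to allow any monotone operators in place of the modalities; see~\cite{AN01} for background.

\begin{defi}[Syntax]
A \emph{signature} is a set of operator symbols, each with a finite arity. \emph{Formulas} over it are given by the grammar
\[
\phi::= X\mid\bot\mid\top\mid\phi\vee\phi\mid\phi\wedge\phi\mid f(\phi,\ldots,\phi)\mid\mu X.\phi\mid\nu X.\phi .
\]
An occurrence of $X$ is bound by the nearest binder of $X$ above it. A \emph{sentence} is a formula with no free variables.
\end{defi}

The \emph{length} of a formula is the number of nodes of its syntax tree, and its \emph{depth} is the height of that tree. When we count \emph{distinct subformulas}, we identify only those that are syntactically equal. Their number is the size of the formula stored as a directed acyclic graph, and it is at least the depth.

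\begin{defi}[Semantics]
A \emph{frame} is a set $K$ with a monotone function $f:\power(K)^r\to\power(K)$ for each symbol $f$ of arity $r$. For an environment $\rho$ that maps variables to subsets of $K$, the set $\sem{\phi}_\rho\subseteq K$ is defined as usual, with $\mu$ and $\nu$ read as least and greatest fixpoints.
\end{defi}

The \emph{modal} signature consists of the unary symbols $\diam,\Box$ and of nullary symbols $p,\neg p$ for basic predicates $p$. It is interpreted in Kripke models in the standard way. For a modal sentence $\phi$ we write $\neg\phi$ for its dual. We write $\diam^*\phi$ for $\mu Z.(\phi\vee\diam Z)$ with $Z$ not free in $\phi$, which says that $\phi$ holds in some reachable state.

\begin{defi}[Equation system]
A \emph{system} consists of a finite set $V$ of variables and, for each $X\in V$, a \emph{priority} $\Omega(X)\geq1$ and an equation $X=\beta_X$, where $\beta_X$ is a fixpoint-free formula with variables from $V$. Its \emph{size} is the total length of the formulas $\beta_X$.

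Put $\eta_i=\mu$ for odd $i$ and $\eta_i=\nu$ for even $i$. The \emph{solution} $(\Sol(X))_{X\in V}$ in a frame is obtained as follows. For $i=1,2,\ldots$ in turn, take the simultaneous $\eta_i$-fixpoint of the equations of priority $i$, with variables of higher priority as parameters, and substitute it everywhere.
\end{defi}

A sentence \emph{defines} $X$ if its meaning is $\Sol(X)$ in every frame or, for the modal signature, in every Kripke model. Vectorial formulas as in~\cite{KL19} are written as systems of linear size by letting priorities follow the nesting of fixpoints. Modal systems are also a notation for alternating parity automata~\cite{BFL15}.

The \emph{evaluation game} of a sentence on a frame is played by $\exists$ and $\forall$. A position consists of a node of the syntax tree and an element $x\in K$. The moves are as follows:
\begin{itemize}
\item at $\vee$ the player $\exists$, and at $\wedge$ the player $\forall$, picks an argument;
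\item at $f(\phi_1,\ldots,\phi_r)$, $\exists$ picks sets with $x\in f(A_1,\ldots,A_r)$, then $\forall$ picks $j$ and $y\in A_j$, and the play goes on from $\langle\phi_j,y\rangle$;
\item from a binder the play passes to its body, and from a variable to its binder.
\end{itemize}
Only the second kind of move changes $x$. A player who cannot move loses; also, $\exists$ loses at $\bot$ and $\forall$ at $\top$. In an infinite play, the shallowest node visited infinitely often is a binder, called \emph{dominant}, and $\exists$ wins if it is a $\nu$.

The game of a system is similar. From $\langle X,x\rangle$ the play passes to $\langle\beta_X,x\rangle$, and $\exists$ wins an infinite play if the highest priority seen infinitely often is even. The following is standard; see~\cite{AN01}, and~\cite{BKMP19} for systems over arbitrary monotone operators.

\begin{thm}[Adequacy]
Evaluation games are determined. The player $\exists$ wins from $\langle\phi,x\rangle$ if and only if $x\in\sem\phi$, and she wins from $\langle X,x\rangle$ if and only if $x\in\Sol(X)$.
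\end{thm}

We shall need two simple facts.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Suppose that plays of an evaluation game are stopped at some set of positions, and awarded to the player who wins from the position reached. Then no position changes its winner.
\item Let $M\subseteq K$, and let $F$ and $G$ be monotone functions on $\power(K)$ and $\power(M)$ such that $F(A)\cap M=G(A\cap M)$ for all $A$. Then $\lfp(F)\cap M=\lfp(G)$ and $\gfp(F)\cap M=\gfp(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), a winning strategy only visits positions won by its owner. For (2), the equation holds for all approximants, by ordinal induction.
\end{proof}

\section{A translation of singly exponential length}\label{sec:single}

In this section all symbols have arity at most one, as in the modal signature. Call a system \emph{normal} if each right-hand side is a constant, a variable, a formula $f(Y)$, or a formula $Y\vee Z$ or $Y\wedge Z$ where $Y$ and $Z$ are distinct and occur in no other right-hand side. A system of size $n$ is made normal by naming every node of every right-hand side with a new variable of priority $1$. This does not affect who wins any play. So fix a normal system, with $m\leq 2n$ variables.

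For $D\subseteq V$, remove the equations of the variables in $D$ and treat these variables as parameters, with values given by an environment $\rho$. We write $\Sol_D^\rho(X)$ for the solution of the resulting system, with $\Sol^\rho_D(X)=\rho(X)$ for $X\in D$. In its game, a play stops at $\langle X,x\rangle$ for $X\in D$, and it is won by $\exists$ if $x\in\rho(X)$.

Draw an edge from $X$ to $Y$ if $Y$ occurs in $\beta_X$. For $X\notin D$, consider the variables reachable from $X$ by paths that lie outside $D$, including $X$ itself. Those of the highest priority are the \emph{targets} of $X$. Let $\delta(D,X)$ be the length of a shortest path outside $D$ from $X$ to a target.

The usual elimination step applies when $X$ is its own target.

\begin{lem}\label{lem:bekic}
If $\delta(D,X)=0$, then $\Sol_D^\rho(X)$ is the $\eta_{\Omega(X)}$-fixpoint of the function that maps $A$ to the value of $\beta_X$ under $\Sol_{D\cup\{X\}}^{\rho[X\mapsto A]}$.
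\end{lem}
\begin{proof}
Discard the unreachable equations and add $2$ to the priority of $X$. No play from $X$ changes its winner. Now the equation of $X$ is solved alone and last, and the claim is the definition of the solution.
\end{proof}

The next rule has no condition on priorities.

\begin{lem}\label{lem:replay}
Let $X,Y\notin D$, and put $A=\Sol_D^\rho(Y)$ and $B(U)=\Sol_{D\cup\{Y\}}^{\rho[Y\mapsto U]}(Z)$.
\begin{enumerate}
\item If $\beta_X=Y\vee Z$, then $\Sol_D^\rho(X)$ is the least fixpoint of $U\mapsto A\cup B(U)$.
\item If $\beta_X=Y\wedge Z$, then $\Sol_D^\rho(X)$ is the greatest fixpoint of $U\mapsto A\cap B(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1); for (2), exchange the players. Let $P=\Sol_D^\rho(X)$. By Lemma~\ref{lem:basic}(1) we have $B(A)=\Sol_D^\rho(Z)$, so $P=A\cup B(A)$. The least fixpoint contains $A$, and therefore it contains $P$.

For the other inclusion it is enough to show that $B(P)\subseteq P$, since then $P$ is a prefixpoint. Let $x\in B(P)$. Then $\exists$ has a winning strategy from $\langle Z,x\rangle$ in the game that stops at $Y$, where $Y$ has the value $P$. In the game for $D$ she plays from $\langle X,x\rangle$ by moving to $Z$ and following that strategy. By normality, $Y$ can only be reached by her own move from some $\langle X,y\rangle$. If the strategy prescribes such a move then $y\in P$, so she switches to a winning strategy from $\langle X,y\rangle$ instead. She wins whether or not this happens, so $x\in P$.
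\end{proof}

If $\delta(D,X)>0$, let the \emph{guide} of $X$ be the next variable on a shortest path to a target, with ties broken in a fixed way. The guide $Y$ is outside $D$, and $\delta(D,Y)=\delta(D,X)-1$. Define formulas $T(D,X)$, with free variables in $D$, by the following rules.
\begin{itemize}
\item[(a)] If $X\in D$, then $T(D,X)=X$.
\item[(b)] If $\delta(D,X)=0$, then $T(D,X)=\eta_{\Omega(X)}X.\beta'$, where $\beta'$ is $\beta_X$ with each variable $Y$ replaced by $T(D\cup\{X\},Y)$.
\item[(c)] If $\delta(D,X)>0$ and $\beta_X$ is $Y$ or $f(Y)$, then $T(D,X)$ is $T(D,Y)$ or $f(T(D,Y))$, respectively.
\item[(d)] If $\delta(D,X)>0$ and $\beta_X$ is a disjunction or a conjunction of the guide $Y$ and another variable $Z$, then $T(D,X)$ is, respectively,
\[
\mu Y.\bigl(T(D,Y)\vee T(D\cup\{Y\},Z)\bigr)\quad\text{or}\quad\nu Y.\bigl(T(D,Y)\wedge T(D\cup\{Y\},Z)\bigr).
\]
\end{itemize}
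Intuitively, the formula heads for a variable that may be eliminated in the usual way. A player who leaves that route pays for it with the elimination of another variable.

\begin{thm}\label{thm:single}
Over symbols of arity at most one, each variable of a system of size $n$ is defined by a sentence of depth $O(n^2)$ and length $2^{O(n\log n)}$.
\end{thm}
\begin{proof}
Each recursive call either enlarges $D$, or keeps $D$ and decreases $\delta$, which is less than $m$. So at most $m^2+1$ calls are nested, and each adds at most two to the depth. By induction on the recursion, $\sem{T(D,X)}_\rho=\Sol_D^\rho(X)$. This is immediate for (a) and (c), and it follows from Lemmas~\ref{lem:bekic} and~\ref{lem:replay} for (b) and (d). Hence $T(\emptyset,X)$ defines $X$.

Let $L(k)$ be the greatest length of $T(D,X)$ with $|V\setminus D|\leq k$. With $D$ fixed, rules (c) and (d) are used at most $k-1$ times, and then (b) is used once. Together they create at most $2k$ nodes and at most $k+1$ calls with a larger $D$. Thus $L(0)=1$ and $L(k)\leq 2k+(k+1)L(k-1)$, which gives $L(m)\leq 3(m+1)!$.
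\end{proof}

\section{Polynomially many subformulas}\label{sec:poly}

We now restrict attention to the modal signature. The formulas $T(D,X)$ are numerous only because there are many sets $D$. We shall keep $D$ in the environment, so that the formula need not mention it. To lighten the notation, we identify a sentence with the set of states where it holds.

\subsection{Storing a bit in a bound variable}

Let $\alpha=(\alpha_1,\ldots,\alpha_k)$, with $k\leq3$, be sentences that partition the states of every model. For a variable $B$ and a formula $\psi$ put
\[
\off_B\,\psi=\bigvee_{i}\mu B.(\alpha_i\wedge\psi),\qquad\qquad
\on_B\,\psi=\bigwedge_{i}\nu B.(\neg\alpha_i\vee\psi).
\]
In a state of the class $\alpha_i$, only the $i$-th disjunct or conjunct matters, and it passes control to $\psi$. On the other classes the value of $B$ is then prescribed, and $\psi$ can inspect it there.

\begin{defi}\label{def:memory}
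A \emph{memory} consists of a partition $\alpha$, a sentence $M$, and a formula $\theta(B)$ whose only free variable is $B$. It \emph{works} in a model with states $K$ if there are families $\On,\Off\subseteq\power(K)$ such that:
\begin{enumerate}
\item $\theta(A)\supseteq M$ for $A\in\On$, and $\theta(A)\cap M=\emptyset$ for $A\in\Off$;
\item for each monotone $F:\power(K)\to\power(K)$ and each $i$, there are $A\in\Off$ and $A'\in\On$ with
\[
\lfp\bigl(U\mapsto\alpha_i\cap F(U)\bigr)=\alpha_i\cap F(A),\qquad
\gfp\bigl(U\mapsto\neg\alpha_i\cup F(U)\bigr)=\neg\alpha_i\cup F(A').
\]
\end{enumerate}
\end{defi}

Since $\alpha$ is a partition, condition (2) has the following consequence.
\begin{itemize}
\item[($*$)] If $\sem\psi_{\rho[B\mapsto A]}\cap M=S$ for all $A\in\Off$, then $\sem{\off_B\,\psi}_\rho\cap M=S$. The same holds for $\On$ and $\on_B$.
\end{itemize}

One kind of memory is suited to models with some variety, and another to very small ones.

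\begin{lem}\label{lem:memories}\leavevmode
\begin{enumerate}
\item For $k=3$, the following memory works in every model:
\[
M=\diam^*\alpha_1\wedge\diam^*\alpha_2\wedge\diam^*\alpha_3,\qquad
\theta(B)=\bigvee_{i<j}\bigl(\diam^*(\alpha_i\wedge B)\wedge\diam^*(\alpha_j\wedge B)\bigr).
\]
\item The memory with $M=\top$ and $\theta(B)=B$ works in every model where each $\alpha_i$ holds in at most one state.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\Off$ consist of the sets contained in one of the three classes, and $\On$ of the sets that contain two of them. The first condition of Definition~\ref{def:memory} is clear. For the second, take as $A$ and $A'$ the two fixpoints themselves. The former is contained in $\alpha_i$, and the latter contains the other two classes.

For (2), put $\Off=\{\emptyset\}$ and $\On=\{K\}$. The set $\alpha_i\cap F(\emptyset)$ is either empty or equal to $\alpha_i$, and in both cases it is already the least fixpoint. The greatest fixpoint is treated dually.
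\end{proof}

\subsection{Running the recursion in memory}

\begin{lem}\label{lem:compress}
Given a normal modal system, a memory, and sentences $(\Phi_X)_{X\in V}$, one can build sentences $(\Psi_X)_{X\in V}$ with the following property. In every model where the memory works and each $\Phi_X$ agrees with $\Sol(X)$ outside $M$, each $\Psi_X$ agrees with $\Sol(X)$ everywhere.

The number of new subformulas, and the time needed to create them, are polynomial in the sizes of the system and of the memory.
\end{lem}
\begin{proof}
For each $Y\in V$ take new variables $B_Y$ and $C_Y$. An environment \emph{records} $D\subseteq V$ if
\begin{itemize}
\item for $Y\in D$, the value of $B_Y$ is in $\On$ and that of $C_Y$ is in $\Off$, and
\item for $Y\notin D$, the value of $B_Y$ is in $\Off$ and that of $C_Y$ is in $\On$.
\end{itemize}

For a fixed $X$, the definition of $T(D,X)$ has at most four \emph{cases}: (a), (b), and either (c) or (d), the latter with two possible guides. The case that applies is found from $D$ by a graph search. So for each case $c$ we can construct a Boolean circuit of polynomial size that decides whether $c$ applies. Push its negations to the inputs, then replace the input ``$Y\in D$'' by $\theta(B_Y)$ and the input ``$Y\notin D$'' by $\theta(C_Y)$. This gives a formula $g_{X,c}$ with polynomially many distinct subformulas. In an environment that records $D$, it holds everywhere in $M$ if $c$ applies, and nowhere in $M$ otherwise.

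Define formulas $F_{j,X}$, for $j\leq m^2+1$, by
\[
F_{0,X}=\bot,\qquad\qquad F_{j+1,X}=\bigvee_c\,(g_{X,c}\wedge R_{j,X,c}).
\]
Here $R_{j,X,c}$ is the expression that defines $T(D,X)$ in case $c$, with three changes:
\begin{itemize}
\item a call $T(D,Z)$ is replaced by $F_{j,Z}$;
\item a call $T(D\cup\{Y\},Z)$ is replaced by $\on_{B_Y}\off_{C_Y}F_{j,Z}$;
\item if $\beta_X=\heartsuit Z$ with $\heartsuit\in\{\diam,\Box\}$, then the argument $\xi$ of this modality is replaced by $(M\wedge\xi)\vee(\neg M\wedge\Phi_Z)$.
\end{itemize}
None of this depends on $D$, and each pair $j,X$ contributes a bounded number of new subformulas.

Fix a model as in the statement. We \emph{localize} the system to a frame with carrier $M$. Constants are intersected with $M$, and the modality in each equation $X=\heartsuit Z$ is read as the operator
\[
S\ \mapsto\ M\cap\heartsuit\bigl(S\cup(\Sol(Z)\setminus M)\bigr).
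\]
The game of the localized system is the original game, stopped when it leaves $M$ and awarded to the true winner. By Lemma~\ref{lem:basic}(1), its solution is $\Sol(X)\cap M$. Its operators are unary, so Section~\ref{sec:single} applies to it. Write $\sem{T(D,X)}^M_\rho$ for the meaning of $T(D,X)$ in this frame, with the values of $\rho$ intersected with $M$.

We claim that if $\rho$ records $D$, and the recursion for $T(D,X)$ nests at most $j$ calls, then
\begin{equation}\label{eq:sim}
\sem{F_{j,X}}_\rho\cap M=\sem{T(D,X)}^M_\rho .
\end{equation}
We use induction on $j$. On $M$, the formulas $g_{X,c}$ select exactly the case that applies. We compare the two expressions for that case from the inside out, allowing any values for the variables from $V$.
\begin{itemize}
\item For a call $T(D,Z)$, use the inductive assumption.
\item For a call $T(D\cup\{Y\},Z)$, give $B_Y$ any value in $\On$ and $C_Y$ any value in $\Off$. The environment then records $D\cup\{Y\}$, so the inductive assumption applies, and its right-hand side does not depend on the two values. Now use ($*$) twice.
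\item Variables, constants and Boolean connectives commute with intersection with $M$. The modified modality agrees on $M$ with the localized one, by the assumption on $\Phi_Z$.
\item For a binder of a variable from $V$, use Lemma~\ref{lem:basic}(2).
\end{itemize}
This proves~\eqref{eq:sim}.

Let $G_X$ be the sentence obtained from $F_{m^2+1,X}$ by applying $\off_{B_Y}\on_{C_Y}$ for each $Y\in V$, and then $\mu Y$ for each $Y\in V$. For $D=\emptyset$ the right-hand side of~\eqref{eq:sim} is $\Sol(X)\cap M$, whatever $\rho$ is. So by ($*$) and Lemma~\ref{lem:basic}(2), $G_X$ agrees with $\Sol(X)$ on $M$. Put
\[
\Psi_X=(M\wedge G_X)\vee(\neg M\wedge\Phi_X).\qedhere
\]
\end{proof}

\subsection{Finding a memory in every model}

A \emph{basic test} is a predicate that occurs in the system, or the sentence $\diam\top$. A \emph{test} is one of $\gamma$, $\diam\gamma$, $\diam\neg\gamma$ for a basic test $\gamma$, or the negation of such a sentence. A \emph{triple} is a partition
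\[
(\gamma\wedge\gamma',\ \gamma\wedge\neg\gamma',\ \neg\gamma)
\]
where $\gamma$ and $\gamma'$ are tests. It is \emph{visible} from a state if all three of its classes can be reached from that state. There are $O(n^2)$ triples.

For a basic test $\gamma$, let $N_\gamma$ say that any two reachable states that agree on $\gamma$ also agree on $\diam\gamma$, on $\diam\neg\gamma$ and on all predicates of the system. This is a sentence of length $O(n)$: it is the conjunction of
\[
\neg\bigl(\diam^*(\gamma_0\wedge\gamma_1)\wedge\diam^*(\gamma_0\wedge\neg\gamma_1)\bigr)
\]
over $\gamma_0\in\{\gamma,\neg\gamma\}$ and over the sentences $\gamma_1$ just listed. If $N_\gamma$ holds in $x$, then agreement on $\gamma$ is a bisimulation on the states reachable from $x$, with respect to the predicates of the system.

\begin{lem}\label{lem:small}
If no triple is visible from $x$, then some $N_\gamma$ holds in $x$.
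\end{lem}
\begin{proof}
Suppose that three reachable states are pairwise distinguished by tests. Since tests are closed under negation, some test $\gamma$ holds in exactly two of them. A test $\gamma'$ that distinguishes these two gives a visible triple. Hence tests divide the reachable states into at most two classes.

If a basic test $\gamma$ separates two reachable states, then it determines the class, and $N_\gamma$ holds. Otherwise all reachable states agree on all basic tests. In particular either all or none of them have successors, so they agree on all tests and every $N_\gamma$ holds.
\end{proof}

\begin{thm}\label{thm:poly}
Each variable of a modal system of size $n$ is defined by a scalar sentence with $n^{O(1)}$ distinct subformulas. The graph of these subformulas can be computed in polynomial time.
\end{thm}
\begin{proof}
Make the system normal, and number the triples from $1$ to $r$. For $i=0,\ldots,r$ we build sentences $\Phi^i_X$ that agree with $\Sol(X)$ in every state from which none of the triples $i+1,\ldots,r$ is visible.

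For each basic test $\gamma$, apply Lemma~\ref{lem:compress} to the memory of Lemma~\ref{lem:memories}(2) with the partition $(\gamma,\neg\gamma)$, taking $\bot$ for each $\Phi_X$. Call the results $\Psi_X^\gamma$, and put
\[
\Phi^0_X=\bigvee_\gamma\,(N_\gamma\wedge\Psi^\gamma_X).
\]
If $N_\gamma$ holds in $x$, then $x$ is bisimilar to a state of a model with at most one state in each of the two classes. The memory works in that model. Both $\Psi^\gamma_X$ and $\Sol(X)$ are invariant under bisimulation, so they agree in $x$. By Lemma~\ref{lem:small}, the sentences $\Phi^0_X$ are as required.

For $i>0$, obtain $\Phi^i_X$ by applying Lemma~\ref{lem:compress} to the sentences $\Phi^{i-1}_X$ and to the memory of Lemma~\ref{lem:memories}(1) for the $i$-th triple. Suppose that none of the triples $i+1,\ldots,r$ is visible from $x$, and restrict the model to the states reachable from $x$. None of these triples is visible from any remaining state. Outside $M$ the $i$-th triple is not visible either, so the sentences $\Phi^{i-1}_X$ are correct there. Hence $\Phi^i_X$ is correct in $x$.

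The sentence $\Phi^r_X$ defines $X$. It is built in $O(n^2)$ steps, each of which adds polynomially many subformulas.
\end{proof}

The same proof works for transition systems with several actions. One uses tests $\langle a\rangle\top$, $\langle a\rangle\gamma$ and $\langle a\rangle\neg\gamma$ for each action $a$ of the system, and lets $\diam^*$ follow all these actions.

A formula with a closure of size $n$ is equivalent to a system of size $O(n)$~\cite{KMV22}, and a CTL$^*$ formula is equivalent to a system of singly exponential size~\cite{BC96}. So we obtain the following, to be compared with the doubly exponential translation of Dam~\cite{Dam94}.

\begin{cor}
Every modal $\mu$-calculus sentence is equivalent to one whose number of distinct subformulas is polynomial in the size of the original closure. Every CTL$^*$ formula is equivalent to a scalar sentence with singly exponentially many distinct subformulas.\qed
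\end{cor}

\section{Arbitrary operators}\label{sec:upper}

Lemma~\ref{lem:replay} works because a choice at $\vee$ or $\wedge$ does not move in the model, and so it can be made again. The choice of an argument of a general operator cannot be taken back. We now allow symbols of any arity, and we unfold a system into a tree with back edges. Care is needed only in choosing when to go back, since a back edge forgets the priorities that were seen on the way.

A \emph{labelling} assigns a number to every nonempty word over $V$. Given a word $X_1\cdots X_l$, we write $\lambda_i$ for the number assigned to $X_1\cdots X_i$. A \emph{loop} in this word is a pair of positions $s<t$ such that $X_s=X_t$ and
\[
\lambda_s\ \geq\ c,\qquad c\ \geq\ \lambda_i\ \text{ for all }s<i<t,\qquad\text{where } c=\max_{s<i\leq t}\Omega(X_i).
\]
The number $c$ is the \emph{value} of the loop.

\begin{lem}\label{lem:labelling}
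For $k,d\geq1$ there is a labelling with numbers from $\{1,\ldots,d\}$ such that every loop-free word with at most $k$ distinct letters, all of priority at most $d$, is shorter than $(dk+1)^{\lfloor\log_2k\rfloor+1}$.
\end{lem}
\begin{proof}
We define labellings $\Lambda(k,d)$ by induction, and let $g(k,d)$ be one more than the greatest length of a loop-free word as in the statement. If $k=0$ or $d=0$, then only the empty word qualifies and $g(k,d)=1$. Otherwise put $h=\lfloor k/2\rfloor$ and read the word from left to right in three phases. The word may end in any of them. A factor labelled by an earlier labelling is treated as a word on its own, and a loop in it is also a loop in the whole word.
\begin{itemize}
\item Phase I ends with the first occurrence of the $(h+1)$-th distinct letter. First occurrences of letters get the label $d$. There are at most $h$ maximal factors made of the other positions, and each is labelled by $\Lambda(h,d-1)$. In a loop-free word these factors have no letter of priority $d$, since such a letter would form a loop with its first occurrence.
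\item Phase II is the longest following factor without a letter of priority $d$. It is labelled by $\Lambda(k,d-1)$.
\item Phase III is the rest, and it is labelled by $\Lambda(h,d)$. It begins with a letter of priority $d$. So a letter from Phase I that occurs in it would form a loop of value $d$ with its first occurrence. In a loop-free word this phase therefore has at most $k-h-1\leq h$ distinct letters.
\end{itemize}
Labels left unspecified are irrelevant. Adding up the three phases, we get
\[
g(k,d)\leq h\cdot g(h,d-1)+g(k,d-1)+g(h,d).
\]
For $G(k)=\max_{d'\leq d}g(k,d')$ this gives $G(k)\leq 1+d(h+1)G(h)\leq(dk+1)G(h)$, and the bound follows.
\end{proof}

\begin{thm}\label{thm:upper}
Over any signature, each variable of a system of size $n$ is defined by a sentence of depth $n^{O(\log n)}$ and length $2^{n^{O(\log n)}}$.
\end{thm}
\begin{proof}
We may assume that priorities are at most $d=n+1$. Take the labelling from Lemma~\ref{lem:labelling} for $k=n$. For each loop-free word $w$ with the last letter $X$, put
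\[
\psi_w=\eta_dZ_{w,d}.\,\cdots\,\eta_1Z_{w,1}.\,\beta_X[Y:=\chi_{w,Y}]_{Y\in V}.
\]
Here $\chi_{w,Y}=\psi_{wY}$ if $wY$ is loop-free. Otherwise choose a loop $s<t$ in $wY$, which must end at the last position. Then $\chi_{w,Y}=Z_{u,c}$, where $u$ is the prefix of length $s$ and $c$ is the value of the loop. For the one-letter word $X$, the sentence $\psi_X$ has depth $n^{O(\log n)}$. Its nodes have at most $n$ children, which gives the bound on length.

The games of $\psi_X$ and of $X$ have the same moves, apart from forced moves through binders. It remains to compare the winners of an infinite play. Such a play reads a sequence of variables, and at each of them it either extends the current word or jumps back to a prefix of it. Call a part of the play between two consecutive visits to $u$, in which all words extend $u$, an \emph{excursion} from $u$.

We claim that if an excursion ends with a jump to $Z_{u,c}$, then the highest priority read in it is $c$. Let $s<t$ be the loop used in this jump. The excursion reads the letters $X_{s+1},\ldots,X_t$, whose highest priority is $c$. The rest of it consists of shorter excursions from the prefixes $X_1\cdots X_i$ with $s<i<t$. By induction, the highest priority in each of those is the value of a loop that starts at $i$, so it is at most $\lambda_i\leq c$. This proves the claim.

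Let $u$ be the shortest word visited infinitely often. From some point on, the play is a sequence of excursions from $u$. Its dominant binder is that of $Z_{u,c}$ for the greatest $c$ used infinitely often. By the claim, $c$ is the highest priority read infinitely often, so the two games have the same winner.
\end{proof}

\section{Limitations of the Beki\'c principle}\label{sec:lower}

We shall show that Theorem~\ref{thm:upper} is optimal up to the constant in the exponent, even though the scalar sentence may use $\vee$ and $\wedge$ freely.

Fix $e\geq1$, put $J=2^e-1$ and $d=2+2Je$, and take a set $Q$ of $3\cdot2^e$ \emph{colours}. A \emph{letter} is a pair $(p,q)$ of a priority $p\in\{1,\ldots,d\}$ and a colour $q$. The signature has a symbol $f_q$ for each colour, with one argument for each letter. The system $E_e$ has one equation for each letter:
\[
X_{(p,q)}=f_q\bigl((X_\ell)_\ell\bigr),\qquad\qquad\Omega(X_{(p,q)})=p.
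\]
There are at most $6e4^e$ letters, so $E_e$ has size at most $72e^216^e$. Fix a colour $q_0$.

\begin{thm}\label{thm:lower}
Every sentence that defines $X_{(1,q_0)}$ in $E_e$ has length at least $2^{2^{e^2}}$.
\end{thm}

For the proof, fix such a sentence $\phi$. We first extract two strategies from it, and then use them to find a long branch in its syntax tree.

\subsection{Letter games}

A \emph{walk} starts at the root of $\phi$, and in each step it goes to a child, or from a variable to its binder. It \emph{emits} the letter $\ell$ when it passes from an operator $f_q$ to its $\ell$-th argument. Its \emph{current colour} is that of the last letter emitted, or $q_0$ if there is none.

In the games $\LG_\exists$ and $\LG_\forall$ the players build a walk, with $\exists$ choosing at $\vee$ and $\forall$ at $\wedge$. In both games $\exists$ loses at $\bot$ and $\forall$ loses at $\top$. The remaining rules differ.
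\begin{itemize}
\item In $\LG_\exists$, if the walk reaches $f_q$ and $q$ is not the current colour, then $\exists$ loses. Otherwise $\forall$ picks the argument. An infinite walk is won by $\exists$ if and only if its dominant binder is a $\nu$, or it emits infinitely many letters and the highest priority emitted infinitely often is odd.
\item In $\LG_\forall$, if the walk reaches $f_q$ and $q$ is not the current colour, then $\forall$ loses. Otherwise $\exists$ picks the argument. An infinite walk is won by $\forall$ if and only if its dominant binder is a $\mu$, or it emits infinitely many letters and the highest priority emitted infinitely often is even.
\end{itemize}

The next argument adapts the proof in~\cite{BKKS13} that automata which are good for trees are good for games.

\begin{lem}\label{lem:letter}
The player $\exists$ has a winning strategy $\sigma$ in $\LG_\exists$, and $\forall$ has a winning strategy $\tau$ in $\LG_\forall$.
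\end{lem}
\begin{proof}
These are $\omega$-regular games on finite graphs, so they are determined~\cite{BL69}. Suppose that $\forall$ has a winning strategy in $\LG_\exists$. Let $K$ consist of the initial walk $h_0$ and of the finite walks that conform to this strategy and end by emitting a letter. Call $h'$ an \emph{$\ell$-successor} of $h$ if it extends $h$ and emits just one more letter, namely $\ell$. Define a frame by putting $h\in f_q((A_\ell)_\ell)$ if and only if $q$ is the current colour of $h$ and, for each $\ell$, all $\ell$-successors of $h$ are in $A_\ell$.

An infinite chain of successors forms a walk won by $\forall$, so the highest priority it emits infinitely often is even. Hence $\exists$ wins the game of $E_e$ from $\langle X_{(1,q_0)},h_0\rangle$ by always taking the $\ell$-successors as $A_\ell$. She therefore has a winning strategy from $\langle\phi,h_0\rangle$.

Let her follow it, while $\forall$ picks conjuncts and arguments by his strategy in $\LG_\exists$. With each argument he picks, as the new element of $K$, the walk built so far. This is legal, because her sets contain all successors. Since she wins this play, it never reaches $\bot$ or an operator of the wrong colour, and if it is infinite then its dominant binder is a $\nu$. So she also wins the underlying walk in $\LG_\exists$, a contradiction.

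For $\LG_\forall$ the argument is dual. One builds $K$ from a winning strategy of $\exists$, and puts $h\in f_q((A_\ell)_\ell)$ if and only if $q$ is not the current colour of $h$ or, for some $\ell$, an $\ell$-successor of $h$ is in $A_\ell$.
\end{proof}

\subsection{Pairs of walks}

A \emph{pair} consists of a finite play of $\LG_\exists$ that conforms to $\sigma$ and a finite play of $\LG_\forall$ that conforms to $\tau$, both ending at the same node. The two walks may have emitted different letters.

\begin{lem}\label{lem:colour}
The walks of a pair can be prolonged, by one and the same segment that emits no letter, to an operator $f_q$. Both have the current colour $q$, and this colour depends only on the node where the pair ends.
\end{lem}
\begin{proof}
Follow $\sigma$ at $\vee$ and $\tau$ at $\wedge$. Both strategies are winning, so we meet neither $\bot$ nor $\top$. We cannot go on forever, since the dominant binder would have to be both a $\nu$ and a $\mu$. So we reach some $f_q$, and $q$ is the current colour of both walks. For the last claim, given two pairs at one node, combine the first walk of one with the second walk of the other.
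\end{proof}

We may thus speak of the \emph{colour} of any node where some pair ends. A pair can \emph{read} any letter $\ell$: both walks proceed to an operator, pass to its $\ell$-th argument, and proceed to the next operator.

We count a node among its own ancestors and descendants. For $u$ an ancestor of $v$, we write $[u,v]$ for the set of nodes on the branch from $u$ to $v$. The \emph{top} of a finite segment of a walk is its shallowest node. It is an ancestor of all nodes of the segment. If a segment has top $u$ and ends at $v$, then from its last visit to $u$ onwards it passes through all of $[u,v]$.

For $S\subseteq Q$ and a priority $p$, an \emph{$(S,p)$-extension} of a pair is a pair obtained by prolonging both walks so that:
\begin{itemize}
\item the two added segments, each taken with its first node, have the same top, and
\item they only emit letters with colours in $S$ and priorities at most $p$.
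\end{itemize}
Extensions compose, and reading a letter of this kind is an extension. If an extension has top $u$ and ends at $v$, then both segments can be cut at their last visits to any $z\in[u,v]$. This gives an extension with top $u$ that ends at $z$. In particular $z$ has a colour, which is in $S$ if the colour of the starting node is.

A pair at a node $x$ is \emph{$(S,p)$-trapped} if the colour of $x$ is in $S$ and all its $(S,p)$-extensions have top $x$. From any pair with a colour in $S$ we can \emph{$(S,p)$-retreat}: choose an $(S,p)$-extension with the shallowest possible top, and cut it at that top. The result is an $(S,p)$-trapped pair at an ancestor of the starting node.

\subsection{Forcing a long branch}

The \emph{weight} of a node $x$ is $w(x)=\log_2(|\phi|/|\phi_x|)$, where $|\phi_x|$ is the length of the subformula at $x$. Weight increases along branches, and it never exceeds $\log_2|\phi|$. Put $p_i=2+2Ji$.

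\begin{lem}\label{lem:climb}
Let $0\leq i\leq e$ and $|S|=3\cdot2^i$. Every $(S,p_i)$-trapped pair at a node $x$ has an $(S,p_i)$-extension that ends at an operator node $y$ with $w(y)\geq w(x)+(J+1)^i$.
\end{lem}
\begin{proof}
We use induction on $i$. For $i=0$, let $q$ be the colour of $x$ and proceed to an operator node $y_0$. All of $[x,y_0]$ has colour $q$. Read $(1,q')$ for some $q'\in S\setminus\{q\}$. Once this letter is emitted, all nodes visited have colour $q'$, so the walks do not return to $[x,y_0]$. They do not go above $x$ either, so they end inside the $(1,q')$-th argument of $y_0$. There are two choices of $q'$, and one of the two arguments has at most half the length of $\phi_x$.

Now assume the lemma for $i$, let $|S|=3\cdot2^{i+1}$, and put $a=(J+1)^i$. We prove the following for $j=0,\ldots,J$. The case $j=J$ gives the lemma for $i+1$.

\medskip\noindent
\textbf{Claim.} \emph{Let $p=p_i+2j$, let $c$ be an $(S,p)$-trapped pair at $x$, and let $U$ be any half of $S$ that contains the colour of $x$. Then $c$ has an $(S,p)$-extension that ends at an operator node $y$ such that $w(y)\geq w(x)+(j+1)a$ and}
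\begin{equation}\label{eq:prefix}
\textit{every $z\in[x,y]$ with $w(z)<w(x)+a$ has its colour in $U$.}
\end{equation}

For $j=0$ the pair $c$ is $(U,p_i)$-trapped, and we apply the lemma to $U$.

Let $j>0$, and suppose that $c$ has no such extension. Put $W=S\setminus U$. Call an $(S,p)$-extension of $c$ \emph{pure} if it ends at a node $z$ such that all of $[x,z]$ has colours in $U$. The pair $c$ itself is pure. We describe a \emph{round}, which leads from any pure pair to another one. All pairs in it are $(S,p)$-extensions of $c$, so no walk goes above $x$.

\paragraph{Step 1}
Read a letter of priority $p-1$ with a colour in $U$, then $(S,p-2)$-retreat. Reading visits only nodes with colours in $U$, and a retreat ends at an ancestor. So we get a pure $(S,p-2)$-trapped pair $c_1$ at some node $z_1$.

\paragraph{Step 2}
Apply the Claim for $j-1$ to $c_1$ and $U$. This gives an $(S,p-2)$-extension $c_2$ with top $z_1$, which ends at an operator node $y$ with $w(y)\geq w(x)+ja$. Since $c_1$ is pure and $w(z_1)\geq w(x)$, condition~\eqref{eq:prefix} holds for this $y$.

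\paragraph{Step 3}
From $c_2$, read a letter of priority $p$ with a colour in $W$, then $(W,p_i)$-retreat. Call the result $c_3$, and let $z$ be the top of this whole extension of $c_2$.

Suppose that $z=y$. Then $c_3$ ends below $y$, and the lemma applied to $c_3$ and $W$ leads to a descendant of $y$ of weight at least $w(x)+(j+1)a$. As $w(y)\geq w(x)+a$, condition~\eqref{eq:prefix} still holds. This is an extension that we supposed not to exist.

So $z$ is a proper ancestor of $y$. It is visited after the letter of priority $p$ is emitted, and hence its colour is in $W$. Since $c_1$ is pure, $z\notin[x,z_1]$, so $z\in[z_1,y]$. Form a pair $c_4$ from:
\begin{itemize}
\item the $\sigma$-walk of $c_3$, cut at its last visit to $z$, and
\item the $\tau$-walk of $c_2$, cut at its last visit to $z$.
\end{itemize}
Both prolong the walks of $c_1$ by segments with top $z_1$, so $c_4$ is an $(S,p)$-extension of $c_1$. The first segment emits the priority $p$, while the second emits nothing above $p-2$.

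\paragraph{Step 4}
From $c_4$, $(S,p-2)$-retreat to a pair $c_5$ at a node $z_5\in[x,y]$. Suppose that $w(z_5)\geq w(x)+a$. The Claim for $j-1$, applied to $c_5$ with any suitable half of $S$, then leads to a descendant of $z_5$ of weight at least $w(x)+(j+1)a$. Condition~\eqref{eq:prefix} holds, as it only concerns ancestors of $z_5$. Again this is an extension that we supposed not to exist. Hence $w(z_5)<w(x)+a$, and by~\eqref{eq:prefix} the pair $c_5$ is pure. This ends the round.

\medskip
Repeat rounds forever, starting from $c$. In each round the highest priority emitted by the $\sigma$-walk is $p$, which is even, and the highest one emitted by the $\tau$-walk is $p-1$. Since $\sigma$ and $\tau$ are winning, the dominant binder of the first infinite walk is a $\nu$, and that of the second is a $\mu$. But the two walks have the same top in every round, so they have the same dominant binder. This contradiction proves the Claim and the lemma.
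\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The initial pair is at the root, so it is $(Q,d)$-trapped. By Lemma~\ref{lem:climb} for $i=e$, we get $\log_2|\phi|\geq(J+1)^e=2^{e^2}$.
\end{proof}

\begin{cor}\label{cor:tight}
For systems of size $n$ over arbitrary signatures, the worst-case optimal length of a defining sentence is $2^{n^{\Theta(\log n)}}$, and the worst-case optimal depth is $n^{\Theta(\log n)}$. In particular, $n^{\Omega(\log n)}$ distinct subformulas may be needed, however variables are named.
\end{cor}
\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. For the lower bounds, take the greatest $e$ such that $E_e$ has size at most $n$; then $e\geq(\frac14-o(1))\log_2n$. Nodes of a sentence over its signature have at most $n$ children, so the depth is at least $2^{e^2}/\log_2n-1$.
\end{proof}

\begin{rem}
Elimination by the Beki\'c principle copies right-hand sides without looking into them, and it is valid for all operators. Replace each $f_q$ in $E_e$ by a modal formula that mentions every argument. The output of any such translation keeps its shape, so on these modal systems it has length $2^{n^{\Omega(\log n)}}$ and $n^{\Omega(\log n)}$ distinct subformulas. Theorems~\ref{thm:single} and~\ref{thm:poly} are therefore out of reach of these translations, in whatever order they treat the equations.
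\end{rem}

\section{Future work}\label{sec:future}

Several questions are left open by our results.

\smallskip\noindent
{\bf Exact bounds.} We do not know whether the factorial in Theorem~\ref{thm:single} can be lowered to $2^{O(n)}$. We made no attempt to optimize the degree of the polynomial in Theorem~\ref{thm:poly}, or the constants in Corollary~\ref{cor:tight}.

\smallskip\noindent
{\bf Other operators.} Theorem~\ref{thm:single} covers all unary monotone modalities, while Theorem~\ref{thm:lower} uses symbols of growing arity. The case of a fixed binary signature lies between them. Theorem~\ref{thm:poly} depends on Kripke semantics through reachability and Lemma~\ref{lem:small}, and it would be interesting to know for which other modalities a memory can always be found.

\smallskip\noindent
{\bf Atoms.} Our translations remove variables one at a time, and they break ties between variables that may be symmetric. By~\cite{KL19} they can have no counterpart for orbit-finite systems in general. One may ask which orbit-finite systems admit an equivariant version of Lemma~\ref{lem:replay} that removes a whole orbit of variables at once.

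\end{document}
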